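\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\subjclass[2020]{Primary 37A40, 37A35; secondary 37A15, 60G55}
\keywords{Poisson suspensions, Pinsker factor, amenable groups, thinning}

\title{The Poisson-Pinsker factor from a single self-joining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem that the Pinsker factor of a Poisson
suspension over a countable amenable group is Poissonian. It follows that an
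ergodic infinite measure preserving action has either totally positive Poisson
entropy or a Poisson-Pinsker factor. The proof uses one explicit self-joining,
the law of large numbers and two elementary properties of entropy.
\end{abstract}

\maketitle

\section{Introduction}

Whether an infinite measure preserving system has a largest factor of zero
entropy is a question that goes back to Krengel \cite{Kre}. Aaronson and Park
\cite{AP} answered it for LLB transformations. For Poisson entropy, that is, the
entropy of the Poisson suspension, Janvresse, Meyerovitch, Roy and de la Rue
\cite{JMRR} showed that a transformation with some factor of zero entropy has a
largest one. Roy \cite{Roy10} then treated all countable amenable groups, by
proving that the Pinsker factor $\Pi$ of a Poisson suspension is a Poissonian
factor.

Roy's argument shows that the relatively independent joining over $\Pi$ is
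infinitely divisible. It depends on three substantial results. Two are theorems
of Glasner, Thouvenot and Weiss \cite{GTW}: the product formula for Pinsker
factors, and the relative disjointness of zero entropy extensions from
completely positive entropy extensions. The third is the description of
infinitely divisible joinings by sub-Markov operators \cite{DFLP,Roy09}.

The proof below needs none of them. Take two independent Poisson processes $\nu$
and $\eta$, and form a third one, $\omega$, by keeping each of their points with
probability $1/2$. A few lines of entropy calculus show that $L^2(\Pi)$ is stable
under the operators $F\mapsto\EE[F(\omega)W(\eta)\mid\nu]$. These operators act
on the generating functional of $F$ by affine changes of variable, and this
forces any factor stable under them to be Poissonian. Beyond textbook
probability, we only use the Fock space structure and the properties
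\eqref{eq:h1} and \eqref{eq:h2} of entropy.

Several ideas are borrowed. Applying superposition to the Pinsker factor is
Roy's idea \cite{Roy10}. For $W=1$ our operator is the one in Mehler's formula
\cite{LPS}. Averaging over an infinite relatively independent self-joining is a
device of Lema\'nczyk, Parreau and Thouvenot \cite{LPT}, and the stability of
$L^2(\Pi)$, which we prove directly, could also be deduced from \cite{GTW}. The
functions $e^{if}-1$ serve to detect Poissonian factors in \cite{Roy09}. The
closest precedent for our criterion (Proposition \ref{prop:criterion}) is due to
Parreau and Roy \cite{PR}: a non-trivial factor whose conditional expectation
preserves every chaos \emph{contains} a non-trivial Poissonian factor. Here the
weight $W$ gives equality.

\section{Background on Poisson suspensions}

Throughout, a countable amenable group $G$ acts by measure preserving
automorphisms $T^g$ on a Lebesgue space $(X,\cA,\mu)$, with $\mu$ continuous,
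infinite and $\sigma$-finite. The action need not be free, conservative or
ergodic. Sets and $\sigma$-algebras are taken modulo null sets, and $L^2$-spaces
are complex.

\subsection{Definition of Poisson suspensions}

Let $(X^*,\cA^*,\mu^*)$ be the probability space of the Poisson process of
intensity $\mu$. Its points are counting measures $\nu$ on $X$, and the variables
$N_A(\nu)=\nu(A)$ generate $\cA^*$. For disjoint sets $A_j$ of finite measure,
the $N_{A_j}$ are independent Poisson variables with means $\mu(A_j)$. The
\emph{Poisson suspension} is the action $T^g_*\nu=\nu\circ(T^g)^{-1}$ on this
space.

\subsection{Poisson entropy}

For a finite partition $\alpha$ in a probability preserving $G$-system, write
$H(\alpha)$ for its Shannon entropy and
$h(\alpha)=\lim_n|\Phi_n|^{-1}H(\bigvee_{g\in\Phi_n}g^{-1}\alpha)\le H(\alpha)$,
where $(\Phi_n)$ is a F\o lner sequence. The basic inequalities for $H$ give
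\begin{align}
h(\alpha)&\le h(\beta)+H(\alpha\mid\beta),\label{eq:h1}\\
h(\alpha\vee\beta)&\le h(\alpha)+h(\beta),\label{eq:h2}
\end{align}
with equality in \eqref{eq:h2} if $\alpha$ and $\beta$ lie in independent
factors. The \emph{Pinsker factor} is the invariant $\sigma$-algebra whose finite
partitions are those with $h(\alpha)=0$. Lifting a partition to an extension does
not change $h$. We write $\Pi$ for the Pinsker factor of the suspension.

A \emph{factor} of $(X,\cA,\mu,T^g)$ is an invariant sub-$\sigma$-algebra on which
$\mu$ is $\sigma$-finite. Its \emph{Poisson entropy} is the entropy of its
suspension. A \emph{Poisson-Pinsker factor} is a factor of zero Poisson entropy
that contains all the others. The system has \emph{totally positive Poisson
entropy} if no restriction to an invariant set of positive measure has a factor
of zero Poisson entropy.

\subsection{Fock space structure}

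For a simple function $f=\sum_jc_j1_{A_j}$, with the $A_j$ disjoint and of finite
measure, put
\[
I(f)=\sum_jc_j\bigl(N_{A_j}-\mu(A_j)\bigr),\qquad
\cE_f=\prod_je^{-c_j\mu(A_j)}(1+c_j)^{N_{A_j}}.
\]
Both maps commute with complex conjugation, and
\begin{equation}\label{eq:iso}
\EE[I(f)I(u)]=\int fu\,d\mu,\qquad \EE[\cE_f\cE_u]=\exp\int fu\,d\mu.
\end{equation}
They therefore extend to continuous maps from $L^2(\cA)$ to $L^2(\cA^*)$.

We use the classical chaos decomposition (see \cite{LP}) in the following form.
The $\cE_f$ span a dense subspace of $L^2(\cA^*)$. This space is an orthogonal sum
$\bigoplus_{n\ge0}\mathfrak{C}_n$, with $\mathfrak{C}_0=\mathbb{C}$ and
$\mathfrak{C}_1=I(L^2(\cA))$, in which
\begin{equation}\label{eq:chaos}
\cE_{sf}=1+sI(f)+\sum_{n\ge2}s^nJ_n(f)\qquad(s\in\mathbb{R})
\end{equation}
for some $J_n(f)\in\mathfrak{C}_n$. Finally, for real $f\in L^2(\cA)$,
\begin{equation}\label{eq:char}
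e^{iI(f)}=\EE\bigl[e^{iI(f)}\bigr]\,\cE_{e^{if}-1}.
\end{equation}
This is read off the definitions when $f$ is simple, and both sides are
continuous in $f$. The constant is non-zero, since the left side has modulus one.

\subsection{Poissonian factors}

Let $K\subset X$ be invariant and let $\cB$ be a factor of the restriction to $K$.
Then $\cB^*=\sigma(N_A:A\in\cB,\ \mu(A)<\infty)$ is a factor of the suspension,
isomorphic to the suspension of $\cB$. Such factors are called \emph{Poissonian}.
We allow $K=\emptyset$, which gives the trivial factor. Extending functions by
zero, we regard $L^2(\cB)$ as a subspace of $L^2(\cA)$. If $f\in L^2(\cB)$, then
$\cE_f$ is $\cB^*$-measurable, as a limit of the vectors attached to simple
functions in $L^2(\cB)$.

\subsection{A threefold self-joining}

Let $\nu',\nu'',\eta',\eta''$ be independent Poisson processes of intensity
$\mu/2$, and set
\[
\nu=\nu'+\nu'',\qquad \eta=\eta'+\eta'',\qquad \omega=\nu'+\eta'.
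\]
Each of these has law $\mu^*$, their joint law is $G$-invariant, and $\nu$ is
independent of $\eta$. For $v\in L^2(\cA)$ and $F\in L^2(\cA^*)$, define
\[
(M_vF)(\nu)=\EE\bigl[F(\omega)\,\cE_v(\eta)\mid\nu\bigr],\qquad
\widehat F(v)=\EE[F\cE_v].
\]
The conditional Cauchy--Schwarz inequality and the independence of $\nu$ and
$\eta$ give $\|M_vF\|_2\le\|\cE_v\|_2\|F\|_2$. We claim that
\begin{equation}\label{eq:key}
\EE\bigl[(M_vF)\,\cE_u\bigr]
=\EE\bigl[F(\omega)\,\cE_u(\nu)\,\cE_v(\eta)\bigr]
=\widehat F\Bigl(\frac{u+v}2\Bigr).
\end{equation}
By linearity and continuity, it is enough to take $F=\cE_f$ with $f,u,v$ simple.
Then $\cE_f(\omega)=\cE'_f(\nu')\cE'_f(\eta')$, where $\cE'$ refers to the
intensity $\mu/2$, and $\cE_u(\nu)$ and $\cE_v(\eta)$ split in the same way. By
independence and \eqref{eq:iso}, the middle term is
$\exp(\frac12\int fu\,d\mu)\exp(\frac12\int fv\,d\mu)$, as claimed.

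In particular $M_0\cE_f=\cE_{f/2}$. By \eqref{eq:chaos} and density, $M_0$ is
multiplication by $2^{-n}$ on $\mathfrak{C}_n$.

\begin{prop}\label{prop:criterion}
Let $\cF$ be a factor of the suspension such that $L^2(\cF)$ is stable under
every $M_v$. Then $\cF$ is a Poissonian factor $\cB^*$, and $L^2(\cB)$ is the
space
\[
\cH=\{f\in L^2(\cA): I(f)\in L^2(\cF)\}.
\]
\end{prop}

\begin{proof}
The space $\cH$ is closed, $G$-invariant and stable under conjugation. If
$F=\sum_nF_n$ is the chaos expansion of some $F\in L^2(\cF)$, then
\[
F_1=\lim_{k\to\infty}2^kM_0^k(F-F_0)\in L^2(\cF),
\]
so $F_1\in I(\cH)$. This has two consequences:
\begin{enumerate}
\item[(a)] $\EE[F\,I(u)]=0$ for all $F\in L^2(\cF)$ and $u\in\cH^\perp$;
\item[(b)] $e^{if}-1\in\cH$ for all real $f\in\cH$.
\end{enumerate}
For (b), take $F=\cE_{e^{if}-1}$, which is $\cF$-measurable by \eqref{eq:char}.

\smallskip
\emph{Construction of $\cB$.} Choose a countable $G$-invariant dense set
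$\{f_n\}$ among the real elements of $\cH$. Let $K=\bigcup_n\{f_n\ne0\}$, and let
$\cB$ be the $\sigma$-algebra generated on $K$ by the $f_n$. Both are invariant,
and $\cB$ is $\sigma$-finite because the sets $\{|f_n|>1/k\}$ have finite measure.
Clearly $\cH\subset L^2(\cB)$.

Suppose that $w\in L^2(\cB)$ is orthogonal to $\cH$, and let $u=e^{if'}-1$ with
$f'\in\cH$ real. For every real $f\in\cH$, (b) gives
\[
e^{if}u=(e^{i(f+f')}-1)-(e^{if}-1)\in\cH,
\quad\text{so}\quad \int e^{if}u\overline w\,d\mu=0.
\]
Hence the image of the finite complex measure $u\overline w\,d\mu$ under
$(f_1,\dots,f_n)$ has zero Fourier transform, for every $n$. So this measure
vanishes on $\cB$, and its $\cB$-measurable density $u\overline w$ is zero. Taking
$f'=f_n/k$ for all $n,k\ge1$, we get $w=0$. Thus $\cH=L^2(\cB)$. In particular
$N_A=I(1_A)+\mu(A)$ is $\cF$-measurable for each $A\in\cB$ of finite measure, that
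is, $\cB^*\subset\cF$.

\smallskip
\emph{The reverse inclusion.} Let $F\in L^2(\cF)$, $v\in L^2(\cA)$ and
$u\in\cH^\perp$. Use \eqref{eq:key}, then \eqref{eq:chaos}, and apply (a) to
$M_{2v}F\in L^2(\cF)$. As $s\to0$,
\[
\widehat F(v+su)=\EE\bigl[(M_{2v}F)\,\cE_{2su}\bigr]=\widehat F(v)+O(s^2).
\]
Since $v$ is arbitrary, $s\mapsto\widehat F(v+su)$ has zero derivative at every
real $s$, and is constant. Therefore $\widehat F(v)=\widehat F(Pv)$, where $P$ is
the orthogonal projection onto $\cH$. This holds for all $F\in L^2(\cF)$, and
$\cE_{Pv}$ is measurable with respect to $\cB^*\subset\cF$, so
\[
\EE[\cE_v\mid\cF]=\EE[\cE_{Pv}\mid\cF]=\cE_{Pv}\in L^2(\cB^*).
\]
The $\cE_v$ span a dense subspace, and we conclude that $\cF\subset\cB^*$.
\end{proof}

\section{The main results}

\begin{prop}\label{prop:main}
The Pinsker factor $\Pi$ of $(X^*,\cA^*,\mu^*,T^g_*)$ is Poissonian.
\end{prop}

\begin{proof}
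Let $F\in L^2(\Pi)$ and $v\in L^2(\cA)$. By Proposition \ref{prop:criterion}, it
suffices to show that $M_vF$ is $\Pi$-measurable.

Given $\nu$, draw independent pairs $(\eta_j,\omega_j)$, $j\ge1$, from the
conditional law of $(\eta,\omega)$. The law of $(\nu,(\eta_j,\omega_j)_{j\ge1})$
is invariant under the diagonal action, so it defines a probability preserving
$G$-system. Let $\cZ$ be the Pinsker factor of this system, and let $\cY$ be the
factor generated by all the $\eta_j$. Each $\omega_j$ is a factor map onto the
suspension, so $F(\omega_j)$ is $\cZ$-measurable. Given $\nu$, the $\eta_j$ are
independent with law $\mu^*$, so $\cY$ is independent of $\nu$. The strong law of
large numbers, applied conditionally on $\nu$, gives
\[
(M_vF)(\nu)=\lim_{n\to\infty}\frac1n\sum_{j=1}^nF(\omega_j)\,\cE_v(\eta_j)
\quad\text{almost surely.}
\]
Thus $(M_vF)(\nu)$ is measurable with respect to $\cY\vee\cZ$.

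Let $\alpha$ be a finite partition measurable with respect to $(M_vF)(\nu)$, and
let $\varepsilon>0$. There are finite partitions $\beta\subset\cY$ and
$\gamma\subset\cZ$ with $H(\alpha\mid\beta\vee\gamma)<\varepsilon$. The
independence of $\nu$ and $\cY$, followed by \eqref{eq:h1} and \eqref{eq:h2},
gives
\[
h(\alpha)+h(\beta)=h(\alpha\vee\beta)
\le h(\beta\vee\gamma)+\varepsilon\le h(\beta)+\varepsilon.
\]
As $h(\beta)$ is finite, $h(\alpha)\le\varepsilon$. Hence $h(\alpha)=0$, and
$M_vF$ is $\Pi$-measurable.
\end{proof}

\begin{prop}\label{prop:split}
There is an invariant set $K\subset X$, possibly null or conull, such that:
\begin{enumerate}
\item if $\mu(K)>0$, the restriction to $K$ has a Poisson-Pinsker factor;
\item the restriction to any invariant subset of $X\setminus K$ of positive
measure has totally positive Poisson entropy.
\end{enumerate}
\end{prop}

\begin{proof}
By the above, $\Pi=\cP^*$ for a factor $\cP$ of the restriction to an invariant
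set $K$, and $L^2(\cP)=\{f:I(f)\in L^2(\Pi)\}$. Let $\cC$ be a factor of the
restriction to an invariant set $L$ of positive measure. It has zero Poisson
entropy if and only if $\cC^*\subset\Pi$, that is, if and only if $1_A\in L^2(\cP)$
for every $A\in\cC$ of finite measure. As $\cC$ is $\sigma$-finite, this means that
$L\subset K$ and $\cC\subset\cP$. Taking $L=K$ shows that $\cP$ is the factor
required in (1). Taking $L\subset X\setminus K$ gives (2).
\end{proof}

For an ergodic action, $K$ is null or conull, and we obtain Roy's dichotomy.

\begin{thm}\label{thm:dichotomy}
An ergodic infinite measure preserving action of a countable amenable group has
totally positive Poisson entropy or has a Poisson-Pinsker factor, and not both.
\end{thm}

\section{Spectral properties}

The proof of Theorem \ref{thm:dichotomy} is complete. We indicate how the spectral
corollaries in \cite{Roy10} follow. As in that paper, they need an outside result:
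for a probability preserving action of a countably infinite amenable group, the
Koopman representation on the orthocomplement of the Pinsker factor embeds in a
multiple of the regular representation (see \cite{DG}, and \cite{Hay} for
arbitrary actions).

By (a) in the proof of Proposition \ref{prop:criterion}, $I$ is an equivariant
isometry from $L^2(\cP)^\perp$ into $L^2(\Pi)^\perp$. So $L^2(\cP)^\perp$ also
embeds in a multiple of the regular representation. Its matrix coefficients
therefore vanish at infinity, and its spectrum is absolutely continuous when $G$
is abelian. If the Poisson entropy is totally positive, this space is all of
$L^2(\cA)$, and the action is of zero type. For the refinement to countable
Lebesgue spectrum when $G=\mathbb{Z}$, which we do not reprove, see
\cite[Section 4]{Roy10}.

\end{document}
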